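\documentclass[12pt]{article}
\usepackage{amscd,amssymb,amsmath}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newenvironment{proof}{\noindent{\bf Proof}:}{\vskip 4mm}
\newcommand{\A}{{\bf A}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\Z}{{\bf Z}}
\newcommand{\HH}{{\cal H}}
\newcommand{\CC}{{\cal C}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\begin{document}

\begin{center}
{\Large\bf A Dold--Thom theorem for finite symmetric powers\\[1mm]
in motivic homotopy theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\tableofcontents

\section{Introduction}

The homotopy groups of the infinite symmetric power of a connected CW complex are its reduced homology groups \cite{DT}. The $n$-th symmetric power has the same homotopy groups in a range which grows with $n$. We prove the motivic form of this second statement over a field $k$ of characteristic zero. If $X$ is a smooth quasi-projective $\A^1$-connected variety and $n\ge 2$, then
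$$\pi_i^{\A^1}(X^n/S_n)\longrightarrow \tilde H_i^{S}(X)$$
is an isomorphism for $i<n$ and an epimorphism for $i=n$. The target is the reduced Suslin homology sheaf. No prime is inverted, no condition is put on the fundamental group of $X$, and the range is the best possible for every $n$.

The same theorem applies to Thom spaces over any smooth base. For instance, the $n$-th symmetric power of $T^c=\A^c/(\A^c-0)$ has the homotopy sheaves of the Eilenberg--MacLane space $K(\Z(c),2c)$ in degrees less than $n+c-1$. The precise statements are \ref{main}, \ref{suslin} and \ref{chow}.

Symmetric powers were extended from schemes to the motivic homotopy category in \cite{D}. The motivic Dold--Thom theorem for infinite symmetric powers is due to Suslin and Voevodsky \cite{SV,V3}. For finite powers, \cite{V3} describes the motives of symmetric powers of Tate objects and bounds their weights. Cellularity estimates for symmetric powers of spheres are used in \cite{V4} to compute the zero slice of the sphere, and in \cite{ABH} to prove the motivic Freudenthal theorem. We borrow from these two papers the stratification by stabilizers and the use of cdh descent. Stability of the \'etale homotopy types of symmetric powers is treated in \cite{T}. The motivic statement, unlike the \'etale one, is false for general connected varieties (\ref{mumford}).

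Section 2 fixes notation and states the theorem. Two things make the proof harder than in topology. The symmetric powers are singular, and descent for blow-ups is available in \cite{MV,V2} only after a suspension, which loses the fundamental group. Also, a variety does not come with cells. Section 3 deals with both points by a single lemma on sections of \emph{connected} motivic spaces. Section 4 estimates the effect of removing the vertex from a family of cones which need not be flat. Section 5 shows that each symmetric power is built from the previous one by attaching such families, and draws the consequences.

The result is a structure theorem for the functors of \cite{D} and does not settle a named conjecture. We do not treat positive characteristic, nor the first map $X\to S^2X$.

\section{Symmetric powers of motivic spaces}

\subsection{Notation and recollections}\label{recall}

Let $QP$ be the category of quasi-projective $k$-schemes and $Sm$ the subcategory of smooth ones. A \emph{motivic space} is an $\A^1$-invariant Nisnevich sheaf of spaces on $Sm$. We write $\HH$ for their $\infty$-category and $L$ for the localization functor from presheaves to $\HH$. It preserves colimits and finite products. Limits, colimits and fibers are always homotopical, and colimits are taken in $\HH$ unless otherwise stated.

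A scheme $P$ in $QP$ defines a presheaf on $Sm$, hence an object of $\HH$, again written $P$. For $Z$ in $\HH$ we put $Z(P)=\Map(P,Z)$. The projection $P\times\A^1\to P$ is an equivalence. An upper distinguished (Nisnevich) square in $QP$ is cocartesian in $\HH$, because its pull-back to any smooth scheme is an upper distinguished square in $Sm$. We extend $Z$ by filtered colimits to limits of smooth schemes with affine transition maps.

A motivic space $Z$ is \emph{connected} if the sheaf $\pi_0Z$ is a point. In that case $Z(V)$ is non-empty and connected whenever $V$ is the spectrum of a field over $k$, or the henselization of a smooth scheme at a point. In particular $Z$ has a base point, unique up to homotopy. A section of $Z$ is \emph{trivial} if it is homotopic to the base point. A smooth variety is $\A^1$-connected if it is connected as an object of $\HH$.

A morphism of connected motivic spaces is \emph{$m$-connective} if it induces an isomorphism on the sheaves $\pi_i$ for $i<m$ and an epimorphism for $i=m$. A morphism $Z\to Z'$ is \emph{$(m-1)$-truncated} if for all smooth $S$ the fibers of $Z(S)\to Z'(S)$ have no homotopy in degrees $\ge m$.

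We use the following known results.
\begin{description}
\item[(a)] For a presheaf $A$, the map of sheaves $\pi_0A\to\pi_0LA$ is onto \cite[\S2, Cor.~3.22]{MV}. Hence if $A\to A'$ is a push-out of a morphism which has a section in $\HH$, and $A$ is connected, then so is $A'$.
\item[(b)] A pointed connected Nisnevich sheaf of spaces is a motivic space if and only if $\pi_1$ is strongly $\A^1$-invariant and the $\pi_i$, $i\ge2$, are strictly $\A^1$-invariant. The image of a morphism of strictly $\A^1$-invariant sheaves is strictly $\A^1$-invariant. See \cite[Ch.~6]{M} and \cite[\S2.1]{ABH}.
\item[(c)] Let $C$ be a smooth closed subscheme of a smooth scheme $X$, let $X'$ be the blow-up and $C'$ the exceptional divisor. Put $P(X,C)=X'\amalg_{C'}C$. The cofiber of $P(X,C)\to X$ is contractible \cite[\S3, Prop.~2.29]{MV}.
\item[(d)] The upper distinguished squares and the smooth blow-up squares form a complete, bounded and regular cd-structure on $Sm$ \cite[Lemmas 4.3--4.5]{V2}. Hence a motivic space which takes smooth blow-up squares to cartesian squares takes all local equivalences for the resulting topology to equivalences \cite[\S3]{V1}. We call this topology scdh.
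\item[(e)] The functor $S^n:X\mapsto X^n/S_n$, applied termwise to simplicial objects whose terms are coproducts of schemes, preserves $\A^1$-equivalences \cite[\S5]{D}; see also \cite[\S2]{V3}. This is proved on $QP$. It applies on $Sm$ because extension from $Sm$ to $QP$ and restriction back both preserve $\A^1$-equivalences.
\end{description}

For $X$ smooth, addition of cycles makes $S^\bullet X=(S^nX)_{n\ge0}$ a graded commutative monoid, and
$$S^n(X\amalg Y)=\coprod_{i+j=n}S^iX\times S^jY .$$
Thus $S^\bullet$ takes finite coproducts to coproducts of graded commutative monoids in $\HH$. Its extension by sifted colimits therefore preserves all colimits, and by (e) it factors through $\HH$. We get a colimit-preserving functor $A\mapsto S^\bullet A$ from $\HH$ to graded commutative monoids in $\HH$. One has $S^0A=*$ and $S^1A=A$, and on smooth schemes this is the usual symmetric power.

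\subsection{The stability theorem}

If $A$ is pointed, addition of the base point gives $\sigma_n:S^nA\to S^{n+1}A$. The colimit of these maps is $S^\infty A$.

\begin{theorem}\label{main}
Let $A$ and $c\ge1$ be of one of the following kinds.
\begin{enumerate}
\item $A=X/U$, where $X$ is in $Sm$ and $U$ is open with complement of codimension at least $c$.
\item $A$ is an $\A^1$-connected variety in $Sm$, and $c=1$.
\end{enumerate}
Then all the $S^nA$ are connected. If $n+c\ge3$, the morphisms
$$S^nA\to S^{n+1}A\qquad\text{and}\qquad S^nA\to S^\infty A$$
are $(n+c-1)$-connective.
\end{theorem}
The proof is completed in \ref{end}.

\section{Sections of connected motivic spaces}

Throughout this section $Z$ is a connected motivic space.

\subsection{A linearization lemma}

Let $V$ be the henselization of a smooth scheme $X$ at a point with residue field $\kappa$. Let $C\subset V$ be the trace of a smooth closed subscheme of codimension $c\ge1$ through that point. After choosing a coefficient field containing $k$ and regular parameters, we have
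$$V=\Spec\kappa\{x_1,\dots,x_r\},\qquad C=\{x_1=\dots=x_c=0\},$$
where $\kappa\{\dots\}$ is the henselization of the polynomial ring at the origin.

For a closed pair $(M,C)$, let $Y(M)$ stand either for $M-C$ or for $P(M,C)$. In both cases $Y(M)$ lies over $M$, coincides with $M$ over $M-C$, and is compatible with \'etale base change. The space $Z(Y(M))$ satisfies Nisnevich descent in $M$.

\begin{lemma}\label{lin}
Let $\xi\in Z(Y(V))$. There is a pro-\'etale map $V\to\A^c\times C$, for which $C$ is the preimage of $0\times C$ and maps isomorphically onto it, such that $\xi$ is homotopic to the pull-back of a point of $Z(Y(\A^c\times C))$.
\end{lemma}

The argument is a variant of the one used by Gabber for Gersten's conjecture; see \cite{CHK} and \cite{M}.
\vskip 2mm

\begin{proof}
The section $\xi$ is trivial at the generic point of $V$. It is therefore trivial outside a divisor $D=\{f=0\}$, and we may take $f$ divisible by $x_1$, so that $D\supset C$. As $\kappa$ is infinite, there is $v=(1,v_2,\dots,v_r)\in\kappa^r$ at which the initial form of $f$ does not vanish. Put
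$$t=x_1,\qquad y_i=x_i-v_ix_1,\qquad S=\Spec\kappa\{y_2,\dots,y_r\}.$$
Let $C_0\subset S$ be given by $y_2=\dots=y_c=0$. Then $V$ is the henselization of $\A^1_S$ at the origin of the closed fiber, and $C$ is identified with $0\times C_0$.

By the choice of $v$, the closed fiber of $D\to S$ is $\Spec\kappa[t]/t^d$ for some $d$. Since $S$ is henselian, $D$ is finite over $S$ and $D\to\A^1_S$ is a closed embedding. The preimage in $V$ of its image is $D$, because $D$ is local and henselian. Nisnevich descent gives
$$Z(Y(\PP^1_S))=Z(Y(V))\times_{Z(V-D)}Z(\PP^1_S-D).$$
We glue $\xi$ to the base point of $Z(\PP^1_S-D)$ and obtain a point $\xi_1$ of $Z(Y(\PP^1_S))$ which is trivial on $\infty\times S$.

Put $S'=S-C_0$. Over $S'$, $\xi_1$ is a section of $Z$ on $\PP^1\times S'$. By $\A^1$-invariance it is trivial on $(\PP^1-0)\times S'$. It is then trivial on $1\times S'$, and hence on $\A^1\times S'$.

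The functions $y_2,\dots,y_c$ and the coordinate retraction $S\to C_0$ identify $S$ with the henselization of $\A^{c-1}\times C_0$ at the closed point of $0\times C_0$. So $\A^1_S\to\A^c\times C_0$ is a limit of Nisnevich neighborhoods of $\A^1\times0\times C_0$, and
$$Z(Y(\A^c\times C_0))=Z(Y(\A^1_S))\times_{Z(\A^1\times S')}Z(\A^1\times(\A^{c-1}-0)\times C_0).$$
Gluing $\xi_1$ to the base point of the last factor gives the required section.
\end{proof}

\subsection{Blow-ups}

\begin{proposition}\label{blow}
For a smooth closed pair $(X,C)$, the map $Z(X)\to Z(P(X,C))$ is an equivalence.
\end{proposition}
\begin{proof}
We may assume that $C$ is nowhere dense. Both sides are the global sections of sheaves on the small Nisnevich site of $X$. By \cite[\S3, Lemma 1.18]{MV} it is enough to compare the stalks, and only the points of $C$ matter. So we replace $X$ by $V$ as in \ref{lin}.

The blow-up of $\A^c\times C$ along $0\times C$ is a line bundle over its exceptional divisor. Hence $Z(P(\A^c\times C,C))\simeq Z(C)$, which is connected. By \ref{lin}, $Z(P(V,C))$ is connected. By (c), the fiber of $Z(V)\to Z(P(V,C))$ over the base point is contractible. The map is therefore an equivalence.
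\end{proof}

An \emph{abstract blow-up square} in $QP$ is a cartesian square
$$\begin{CD}C'@>>>X'\\@VVV@VVV\\C@>>>X\end{CD}$$
with $C$ closed in $X$, and $X'\to X$ proper and an isomorphism over $X-C$.

\begin{cor}\label{cdh}
The functor $P\mapsto Z(P)$ takes abstract blow-up squares to cartesian squares.
\end{cor}
\begin{proof}
By \ref{blow} and (d), it suffices to see that the map of presheaves $X'\amalg_{C'}C\to X$ on $Sm$ is an scdh-local equivalence. Let $S$ be smooth and connected and let $s:S\to X$. If $s$ factors through $C$, the fiber over $s$ is contractible. If not, the fiber is the set of liftings of $s$ to $X'$, which has at most one element.

It remains to find a lifting locally in the second case. There is one at the generic point of $S$. By resolution of singularities it becomes a morphism after a sequence of blow-ups with smooth centers. The last blow-up and the centers form an scdh covering of $S$, and the centers are handled by induction on the dimension. This is the argument of \cite[Lemma 4.3]{V2}.
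\end{proof}

\subsection{Handles}

A \emph{handle of index $e$} is an inclusion $(\A^e-0)\times W\to\A^e\times W$ with $W$ in $Sm$ and $e\ge1$. To \emph{attach} it to $A$ is to form its push-out along a morphism $(\A^e-0)\times W\to A$ in $\HH$. A handle has a section in $\HH$, so by (a) attaching it preserves connectedness.

\begin{proposition}\label{handles}
Let $X$ be in $Sm$ and let $U$ be open with complement of codimension at least $c\ge1$. Then $X/U$ is obtained from a point by attaching finitely many handles of index at least $c$.
\end{proposition}
\begin{proof}
Let $U'\supset U$ be an open subset such that $A=U'/U$ is obtained in this way; $U$ itself is one. Since $X$ is noetherian, it suffices to enlarge $U'$ when $U'\ne X$. Note that $A$ is connected.

Let $z$ be a generic point of $X-U'$, of codimension $e\ge c$ and with residue field $\kappa$. Let $V$ be the henselization of $X$ at $z$. Apply \ref{lin}, with $Z=A$ and $C=\{z\}$, to the composite $V-z\to U'\to A$. It factors up to homotopy through $\A^e_\kappa-0$, by way of a pro-\'etale map $V\to\A^e_\kappa$.

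These data are defined at a finite level. We get a smooth dense open subset $W$ of the closure of $z$ such that $U''=U'\cup W$ is open in $X$, and a scheme $V'$ with \'etale maps
$$U''\longleftarrow V'\longrightarrow\A^e\times W.$$
After shrinking $W$ and $V'$, the preimages of $W$ and of $0\times W$ are one and the same closed subscheme, mapped isomorphically to both. Moreover $V'-W\to U'\to A$ factors up to homotopy through $(\A^e-0)\times W$. The two upper distinguished squares now give
$$U''/U\simeq A\amalg_{V'-W}V'\simeq A\amalg_{(\A^e-0)\times W}(\A^e\times W).$$
\end{proof}

\section{Cones}

\subsection{Good morphisms}

\begin{definition}
Let $m\ge2$. A morphism $A\to A'$ in $\HH$ is \emph{$m$-good} if, for every $(m-1)$-truncated morphism $Z\to Z'$ between connected motivic spaces, the map
$$\Map(A',Z)\to\Map(A,Z)\times_{\Map(A,Z')}\Map(A',Z')$$
is an equivalence.
\end{definition}

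The $m$-good morphisms are stable under composition and push-out. If $f$ and $gf$ are $m$-good, so is $g$.

\begin{lemma}\label{post}
An $m$-good morphism between connected motivic spaces is $m$-connective.
\end{lemma}
\begin{proof}
Factor the morphism, in Nisnevich sheaves, as $A\to Z\stackrel{q}{\to}A'$ with the first map $m$-connective and $q$ $(m-1)$-truncated. The sheaf $\pi_iZ$ is $\pi_iA$ for $i<m$, the image of $\pi_mA\to\pi_mA'$ for $i=m$, and $\pi_iA'$ for $i>m$. As $m\ge2$, (b) shows that $Z$ is a connected motivic space.

The map $A\to Z$ is left orthogonal to all $(m-1)$-truncated maps of sheaves, so it is $m$-good. Hence $q$ is $m$-good. Being left orthogonal to itself, $q$ is an equivalence.
\end{proof}

\subsection{Cells}

Let $B$ be in $QP$. A \emph{cone} over $B$ is a scheme $E=\Spec_B{\cal A}$, where ${\cal A}=\bigoplus_{i\ge0}{\cal A}_i$ is a finitely generated graded algebra with ${\cal A}_0={\cal O}_B$. We view $B$ as the vertex of $E$. The grading gives an $\A^1$-homotopy over $B$ which contracts $E$ to $B$.

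We say that $E$ has \emph{rank at least $m$} if $B$ has a finite partition into reduced locally closed subschemes $B_\alpha$ with
$$(E\times_BB_\alpha)_{red}\cong\A^{m_\alpha}\times B_\alpha\quad\text{over }B_\alpha,\qquad m_\alpha\ge m.$$
Flatness of $E$ over $B$ is not required.

\begin{definition}
An \emph{$m$-cell} is an open embedding $N-T\to N$, where $N=\A^1\times E$, $E$ is a cone of rank at least $m$ over some $B$, and $T$ is a closed subset of $B=0\times B\subset N$. We write $\CC_m$ for the class of finite composites of equivalences and push-outs of $m$-cells.
\end{definition}

One has $\CC_{m+1}\subset\CC_m$. A cell has the section $1\times B$ in $\HH$. So by (a), if the source of a morphism in $\CC_0$ is connected, so is its target.

For $f:A\to A'$ and $g:Q\to Q'$ we write $f\,\square\,g$ for the morphism
$$(A\times Q')\amalg_{A\times Q}(A'\times Q)\to A'\times Q'.$$

\begin{lemma}\label{prod}
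If $f$ is in $\CC_a$ and $g$ is a $b$-cell, then $f\,\square\,g$ is in $\CC_{a+b+1}$.
\end{lemma}
\begin{proof}
The operation $-\,\square\,g$ takes push-outs to push-outs, and a composite to a composite of push-outs. So we may assume that $f$ is an $a$-cell. By Zariski descent $f\,\square\,g$ is then the inclusion of the complement of $T\times T'$ in
$$N\times N'=\A^1\times(E\times\A^1\times E').$$
The cone $E\times\A^1\times E'$ over $B\times B'$ has rank at least $a+b+1$.
\end{proof}

\begin{theorem}\label{cell}
For $m\ge2$, every morphism in $\CC_m$ is $m$-good.
\end{theorem}
\begin{proof}
It suffices to treat an $m$-cell, and we first reduce to $T=B$. The morphism $N-B\to N-T$ is a push-out of the morphism obtained by restricting $N-B\to N$ over $B-T$. If the case $T=B$ is known, then $N-B\to N-T$ and $N-B\to N$ are $m$-good. Hence so is $N-T\to N$.

Put $K=N-B$. Since $N\simeq B$, we have to show that $K\to B$ is $m$-good. Fix an $(m-1)$-truncated morphism $Z\to Z'$ of connected motivic spaces, and a morphism $B\to Z'$. For $P$ in $QP$ over $B$, let $\Gamma(P)$ be the space of liftings of $P\to Z'$ to $Z$. The functor $\Gamma$ has the following properties.
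\begin{enumerate}
\item Its values have no homotopy in degrees $\ge m$.
\item It is $\A^1$-invariant and insensitive to nilpotents, and $\Gamma(\emptyset)=*$.
\item It takes upper distinguished squares and abstract blow-up squares to cartesian squares.
\end{enumerate}
The last property comes from \ref{cdh}, applied to $Z$ and to $Z'$.

We need $\Gamma(B)\to\Gamma(K)$ to be an equivalence. It has the left inverse
$$\rho:\Gamma(K)\to\Gamma(1\times E)\simeq\Gamma(B).$$
So it suffices to show that the fiber of $\rho$ over any $z\in\Gamma(B)$ is contractible.

Let $\Delta(P)$ be the fiber of $\Gamma(\Gm\times P)\to\Gamma(1\times P)$ over the pull-back of $z$. This is a functor to \emph{pointed} spaces, again with properties (1)--(3). For $P'\subset P$, write $\Delta(P,P')$ for the fiber of $\Delta(P)\to\Delta(P')$. The scheme $K$ is the union of the open subsets $\Gm\times E$ and $\A^1\times(E-B)$. By Zariski descent and $\A^1$-invariance, the fiber of $\rho$ over $z$ is $\Delta(E,E-B)$.

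Let $\bar E=\operatorname{Proj}_B{\cal A}[x]$ with $x$ of degree one, and let $E_\infty=\{x=0\}$, so that $E=\bar E-E_\infty$. Scaling $x$ contracts $\bar E-B$ to $E_\infty$ over $B$. Therefore
$$\Delta(E,E-B)\simeq\Delta(\bar E,\bar E-B)\simeq\Delta(\bar E,E_\infty).$$

For $P$ quasi-projective over $B$, choose an open embedding into a scheme $\bar P$ projective over $B$, and put $\Delta_c(P)=\Delta(\bar P,\bar P-P)$. Any two choices of $\bar P$ are dominated by a third, so by (3) the result does not depend on the choice. For $P'$ closed in $P$, the triple
$$\bar P\ \supset\ P'\cup(\bar P-P)\ \supset\ \bar P-P$$
gives a fiber sequence
$$\Delta_c(P-P')\to\Delta_c(P)\to\Delta_c(P').$$
If the outer terms are contractible, so is the middle one.

We have to show that $\Delta_c(E)$ is contractible. Refine the partition of $B$ so that it comes from a filtration by closed subsets. We are then reduced to $\Delta_c(\A^r\times B_\alpha)$ with $r\ge m$. Let $\bar B_\alpha$ be the closure of $B_\alpha$ in $B$, and consider the pointed motivic space
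$$\Phi(S)=\Delta(S\times\bar B_\alpha,\ S\times(\bar B_\alpha-B_\alpha)).$$
Compactify $\A^r\times B_\alpha$ by $(\PP^1)^r\times\bar B_\alpha$. Applying (3) to the closed covering of the boundary by its faces, we get
$$\Delta_c(\A^r\times B_\alpha)\simeq\Map_*((\PP^1)^{\wedge r},\Phi)\simeq\Omega^r\Map_*(\Gm^{\wedge r},\Phi).$$
This is contractible by (1), as $r\ge m$.
\end{proof}

\section{Stability}

\subsection{Symmetric powers of a handle}

Let $V$ be in $Sm$, let $W\subset V$ be closed, and put $U=V-W$. We write
$$g_j:\ Q^j=S^jV-S^jW\ \longrightarrow\ S^jV .$$

\begin{lemma}\label{sym}
If $V=\A^e\times W$ with $e\ge1$, and $W$ is embedded as $0\times W$, then for $j\ge1$ the morphism $g_j$ is a $(j+e-2)$-cell.
\end{lemma}
\begin{proof}
Taking the center of mass in $\A^e$ gives $S^jV=\A^e\times R$, where $R$ is the scheme of cycles with center of mass $0$. Write $V=\A^1\times(\A^{e-1}\times W)$. Let $\Lambda\subset\A^j$ be the hyperplane $\sum t_i=0$. Let $\tilde B\subset(\A^{e-1}\times W)^j$ be the subscheme where the components in $\A^{e-1}$ have sum $0$. Then
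$$R=(\Lambda\times\tilde B)/S_j$$
is a cone over $B=\tilde B/S_j$, for the grading of the functions on $\Lambda$. We check that it has rank at least $j-1$.

The stabilizer $H$ of a point of $\tilde B$ is the product of the symmetric groups of the blocks of a partition of $\{1,\dots,j\}$. Let $\tilde B_H$ be the reduced locus with stabilizer exactly $H$, and let $G$ be the quotient of the normalizer of $H$ by $H$. The group $G$ acts freely on $\tilde B_H$. Invariants being exact in characteristic zero, the schemes $B_H=\tilde B_H/G$ form a partition of $B$, and the reduced preimage of $B_H$ in $R$ is
$$((\Lambda/H)\times\tilde B_H)/G.$$
The power sums of the blocks are coordinates on $\A^j/H$, and $G$ permutes them. In these coordinates $\Lambda/H$ is a $G$-stable linear hyperplane. So the reduced preimage is a vector bundle of rank $j-1$ on $B_H$. It becomes trivial after refining the partition.

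Thus $S^jV=\A^1\times E$, where $E=\A^{e-1}\times R$ is a cone of rank at least $j+e-2$ over $B$. Finally $S^jW$ is a closed subset of the vertex.
\end{proof}

The next lemma is a form of the filtration of \cite[\S5.2]{D}; compare \cite[\S2]{V3}. We put $S^iA=\emptyset$ for $i<0$.

\begin{lemma}\label{filt}
Let $U\to A$ be a morphism in $\HH$ and let $A'=A\amalg_UV$. There are morphisms of graded $S^\bullet A$-modules
$$S^\bullet A=M_0\to M_1\to M_2\to\dots\to S^\bullet A'$$
such that $M_j^n\simeq S^nA'$ for $j\ge n$, and cocartesian squares of modules
$$\begin{CD}S^{\bullet-j}A\times Q^j@>>>M_{j-1}\\@VVV@VVV\\S^{\bullet-j}A\times S^jV@>>>M_j.\end{CD}$$
\end{lemma}
\begin{proof}
The functor $S^\bullet$ preserves push-outs, so
$$S^\bullet A'=S^\bullet A\otimes_{S^\bullet U}S^\bullet V .$$
Extension of scalars preserves colimits and free modules. It is therefore enough to treat the case $A=U$.

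Let $M_j^n\subset S^nV$ be the open subset of cycles having at most $j$ points in $W$, counted with multiplicity. The $M_j$ are $S^\bullet U$-modules, and addition of cycles gives the square. Colimits of modules are computed degree by degree, so we fix $n\ge j$.

The addition map $S^{n-j}U\times S^jV\to M^n_j$ is \'etale on the open set $O$ of pairs of cycles with disjoint supports. The preimage of $M_j^n-M_{j-1}^n$ is $S^{n-j}U\times S^jW$. It lies in $O$ and maps isomorphically to $M_j^n-M_{j-1}^n$, for the reduced structures. Let $O'$ be its complement in $O$. Both
$$S^{n-j}U\times Q^j\to S^{n-j}U\times S^jV\qquad\text{and}\qquad M^n_{j-1}\to M^n_j$$
are then push-outs of $O'\to O$, the first by Zariski and the second by Nisnevich descent. Hence the square is cocartesian.
\end{proof}

\begin{proposition}\label{ind}
Let $A$ be obtained from a point by attaching finitely many handles of index at least $c$. Then $\sigma_n:S^nA\to S^{n+1}A$ is in $\CC_{n+c-1}$ for all $n\ge0$.
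\end{proposition}
\begin{proof}
For a point, all the $\sigma_n$ are equivalences. Assume the assertion for $A$, and let $A'$ be obtained from $A$ by attaching a handle of index $e\ge c$. The base point of $A$ acts on the squares of \ref{filt}. We show by induction on $j$ that $M_j^n\to M_j^{n+1}$ is in $\CC_{n+c-1}$. For $j=0$ this is the assumption on $A$, and for $j=n+1$ it is the assertion for $A'$.

Let $1\le j\le n+1$. The morphism $M_j^n\to M_j^{n+1}$ is a push-out of $M_{j-1}^n\to M_{j-1}^{n+1}$, followed by a push-out of
$$(S^{n-j}A\to S^{n+1-j}A)\ \square\ g_j .$$
For $j=n+1$ the last morphism is $g_{n+1}$, which is an $(n+e-1)$-cell by \ref{sym}. For $j\le n$, by \ref{sym} and \ref{prod}, it is in $\CC_m$ with
$$m=(n-j+c-1)+(j+e-2)+1=n+c+e-2\ \ge\ n+c-1 .$$
\end{proof}

\subsection{End of the proof of \ref{main}}\label{end}

Let $A=X/U$ be as in case (1). By \ref{handles} and \ref{ind}, $\sigma_n$ is in $\CC_{n+c-1}\subset\CC_0$. Since $S^0A$ is a point, all the $S^nA$ are connected. If $n+c-1\ge2$, then $\sigma_n$ is $(n+c-1)$-good by \ref{cell}, hence $(n+c-1)$-connective by \ref{post}. Homotopy sheaves commute with filtered colimits in $\HH$, so the same holds for $S^nA\to S^\infty A$.

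For case (2) we use an unstable form of the argument of Bloch and Srinivas \cite{BS}. Let $X$ be $\A^1$-connected. The identity of $X$, viewed as a section of the connected space $LX$, is trivial at the generic point. It is therefore trivial on a dense open subset $U$. So the identity of $X$ factors in $\HH$ as
$$X\to X/U\to X.$$
Choose a base point in $X$. Its image in $X/U$ is homotopic to the natural base point, as $X/U$ is connected. Thus the maps $\sigma_n$ for $X$ are retracts of those for $X/U$, and case (2) follows from case (1) with $c=1$.

\subsection{Suslin homology and Chow groups}

Let $X$ in $Sm$ be $\A^1$-connected. By (a) it has a rational point $x$. Put $\tilde\Z_{tr}(X)=\Z_{tr}(X)/\Z_{tr}(x)$. Let $\tilde H^S_i(X)$ be the Nisnevich sheaf associated with the $i$-th homology of the singular complex $C_*\tilde\Z_{tr}(X)$. The universal cycle gives a map of presheaves $S^nX\to\tilde\Z_{tr}(X)$.

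\begin{theorem}\label{suslin}
For $n\ge2$ the variety $S^nX$ is connected in $\HH$, and
$$\pi_i^{\A^1}(S^nX)\to\tilde H_i^S(X)$$
is an isomorphism for $i<n$ and an epimorphism for $i=n$. In particular, for $n\ge2$ the sheaf $\pi_1^{\A^1}(S^nX)$ is abelian, has transfers, and does not depend on $n$.
\end{theorem}
\begin{proof}
By \ref{main} it remains to identify $S^\infty X$. This step is standard; compare \cite[\S3]{V3}. Let $M$ be the colimit of the presheaves $S^nX$. For $Y$ smooth and connected, $\coprod_n(S^nX)(Y)$ is the monoid of effective finite correspondences from $Y$ to $X$ \cite[Th.~6.8]{SV}. So $M(Y)$ is a free commutative monoid with group completion $\tilde\Z_{tr}(X)(Y)$.

The translation category of the diagonal action of $M(Y)$ on $M(Y)\times M(Y)$ is a disjoint union of filtered ordered sets, indexed by this group. Hence $\tilde\Z_{tr}(X)$ is the homotopy quotient $(M\times M)_{hM}$. The functor $L$ commutes with this quotient. The monoid $LM=S^\infty X$ is connected by \ref{main}, so it is a group, and $LM\to(LM\times LM)_{hLM}$ is an equivalence. Thus $S^\infty X\simeq L\tilde\Z_{tr}(X)$. By \cite[\S\S2.4--2.5]{D} the latter is the sheaf of spaces attached to $C_*\tilde\Z_{tr}(X)$.
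\end{proof}

We write $[Y,A]$ for the set of morphisms in the homotopy category of $\HH$.

\begin{cor}\label{chow}
Let $Y$ be smooth and connected.
\begin{enumerate}
\item Let $X$ be smooth, projective and $\A^1$-connected of dimension $d$, and let $n\ge2$. The map
$$[Y,S^nX]\to\{\alpha\in CH^d(Y\times X)\ :\ \alpha\text{ has degree $n$ over }Y\}$$
is onto if $\dim Y\le n$ and bijective if $\dim Y<n$.
\item Let $c\ge1$ and $n+c\ge3$. The morphism $S^n(T^c)\to K(\Z(c),2c)$ is $(n+c-1)$-connective. The map $[Y,S^n(T^c)]\to CH^c(Y)$ is onto if $\dim Y\le n+c-1$ and bijective if $\dim Y<n+c-1$.
\end{enumerate}
\end{cor}
\begin{proof}
The Nisnevich cohomological dimension of $Y$ is at most $\dim Y$. By obstruction theory, an $m$-connective map induces a surjection on $[Y,-]$ if $\dim Y\le m$, and a bijection if $\dim Y<m$.

For (1), duality identifies $[Y,L\Z_{tr}(X)]$ with $CH^d(Y\times X)$ \cite{FV}. The quotient by the class of $Y\times x$ is in bijection with the set of classes of degree $n$, and we apply \ref{suslin}. For (2), apply case (1) of \ref{main} to $T^c$, and use $S^\infty(T^c)\simeq K(\Z(c),2c)$ \cite[\S3]{V3}.
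\end{proof}

\subsection{The bound and the hypothesis}

\begin{example}\rm
For $X=\PP^1$ one has $S^nX=\PP^n$. For $n\ge2$ the sheaf $\pi_n^{\A^1}(\PP^n)$ is ${\bf K}^{MW}_{n+1}$ \cite{M}, while $\pi_n^{\A^1}(\PP^\infty)=0$. So the range in \ref{suslin} cannot be improved for any $n$. For $c\ge2$ and $n=1$, the map of \ref{chow}(2) induces on $\pi_c$ the projection ${\bf K}^{MW}_c\to{\bf K}^M_c$, which is not injective.
\end{example}

\begin{example}\label{mumford}\rm
Geometric connectedness is not enough in \ref{main}(2). Let $X$ be a smooth projective complex surface with a non-zero regular $2$-form. Suppose that $\sigma_n$ is onto on $\pi_0^{\A^1}$. By (a), every effective zero-cycle of degree $n+1$ is then rationally equivalent to the sum of $x$ and an effective cycle of degree $n$. By induction, every class of degree zero is a difference of two effective cycles of degree $n$. This contradicts Mumford's theorem \cite{Mu}. So for such $X$, no $\sigma_n$ is onto even on $\pi_0^{\A^1}$.
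\end{example}

\begin{thebibliography}{ABH}
\bibitem[ABH]{ABH} A. Asok, T. Bachmann, M. J. Hopkins, \emph{On $\PP^1$-stabilization in unstable motivic homotopy theory}, arXiv:2306.04631.
\bibitem[BS]{BS} S. Bloch, V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).
\bibitem[CHK]{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997).
\bibitem[D]{D} V. Voevodsky, \emph{Lectures on motivic cohomology 2000/2001 (written by Pierre Deligne)}, arXiv, 2008.
\bibitem[DT]{DT} A. Dold, R. Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. 67 (1958).
\bibitem[FV]{FV} E. Friedlander, V. Voevodsky, \emph{Bivariant cycle cohomology}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Studies 143 (2000).
\bibitem[M]{M} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052 (2012).
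\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).
\bibitem[Mu]{Mu} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).
\bibitem[SV]{SV} A. Suslin, V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996).
\bibitem[T]{T} A. Tripathy, \emph{The symmetric power and \'etale realisation functors commute}, arXiv:1502.01104.
\bibitem[V1]{V1} V. Voevodsky, \emph{Homotopy theory of simplicial sheaves in completely decomposable topologies}, J. Pure Appl. Algebra 214 (2010).
\bibitem[V2]{V2} V. Voevodsky, \emph{Unstable motivic homotopy categories in Nisnevich and cdh-topologies}, J. Pure Appl. Algebra 214 (2010), arXiv:0805.4576.
\bibitem[V3]{V3} V. Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. IH\'ES 112 (2010), arXiv:0805.4432.
\bibitem[V4]{V4} V. Voevodsky, \emph{On the zero slice of the sphere spectrum}, Proc. Steklov Inst. Math. 246 (2004).
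\end{thebibliography}
\end{document}
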